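\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\de}{\,{\rm d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\hh}{\mathcal H}
\newcommand{\kk}{\mathcal K}
\newcommand{\qq}{\mathcal Q}
\newcommand{\sss}{\mathcal S}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Schmidt number of Gaussian states and channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

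\begin{abstract}
Every entangled bosonic Gaussian state is shown to have infinite Schmidt number, and every partially entanglement breaking Gaussian channel to be entanglement breaking. The distance from an entangled Gaussian state to the states of Schmidt number at most $k$ is $\exp(-\Theta(k^{1/m}))$, where $m$ is the least number of entangled pairs of modes in a Gaussian decomposition. Hence preparing the state within error $\eps$ costs $m\log_2\log(1/\eps)+O(1)$ ebits.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The Schmidt number of a bipartite state is the smallest dimension of an entangled resource from which the state can be prepared by local operations and classical communication. It was introduced by Terhal and Horodecki \cite{TH00}, and it governs the one-shot entanglement cost \cite{BD11}. Its counterpart for channels is the hierarchy of partially entanglement breaking channels \cite{CK06}. Both notions were extended to infinite dimensions by Shirokov \cite{Shirokov13}.

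In this paper we determine the Schmidt number of bosonic Gaussian states. A pure entangled Gaussian state has infinite Schmidt rank. A mixed one, however, can be arbitrarily close to the separable states, and it has many decompositions into non-Gaussian vectors. Can its Schmidt number be finite? To our knowledge this has been open even for two modes. We prove that it cannot, for any number of modes. We also find how well finite Schmidt number can approximate. If $\eps_k(\rho)$ is the distance from an entangled Gaussian state $\rho$ to the states of Schmidt number at most $k$, then
\begin{equation}\label{eq:main}
e^{-Ck^{1/m}}\leq \eps_k(\rho)\leq C e^{-ck^{1/m}}\qquad \forall k\geq1 ,
\end{equation}
where the integer $m\geq 1$ is given by a rank minimization over covariance matrices. The constants $c,C>0$ depend on $\rho$, and we do not determine their best values.

Separability of Gaussian states was characterized by Werner and Wolf \cite{WW01}. Namiki \cite{Namiki16} gave benchmarks which bound the Schmidt number from below, but the bounds are finite for noisy devices. The closest results to ours are recent. Shchukin and van Loock \cite{SvL26} proved that an entangled Gaussian state dominates no nonzero separable operator, and Yang et al.\ \cite{Yang26} proved a related rigidity theorem for multipartite states. These concern Schmidt number one. Adesso \cite{Adesso26} and Gao and Adesso \cite{GA26a,GA26b} showed that Gaussian decompositions are optimal for the entanglement of formation and for its R\'enyi versions of order greater than one. The paper \cite{GA26b} also finds the optimal fidelity for simulating pure-loss and quantum-limited amplifier channels with finite entanglement. Entropies of these orders are finite on Gaussian states and do not detect infinite rank. Our problem corresponds to order zero.

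Our starting point is an idea of Carmeli, Heinosaari and Toigo \cite{CHT09}. They showed that the covariant instruments of a square integrable representation are generated by Hilbert--Schmidt operators, which we call seeds. The orthogonality relations reduce the normalization of the instrument to the condition that the seed has norm one. We apply this viewpoint to the Weyl group. A seed can be truncated without destroying the normalization, and this gives our upper bounds. For the lower bound we pass from a decomposition of the state to a single seed, and use its translates in phase space to show that it is far from low rank. The formulas of \cite{CHT09} that we need are verified directly.

Section \ref{sec:def} sets up the notation and defines $m$. Section \ref{sec:general} contains the lower bound for a single vector, which is an uncertainty principle of Hardy type for the Schmidt rank. In Section \ref{sec:states} we deduce \eqref{eq:main}. Section \ref{sec:channels} treats Gaussian channels by means of covariant instruments.

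\section{Basic definitions}\label{sec:def}

Consider two systems of $n_A$ and $n_B$ bosonic modes, and put $n=n_A+n_B$. We realize $\hh=\hh_A\otimes\hh_B$ as the Bargmann space of entire functions of $x=(z,w)\in\C^{n_A}\times\C^{n_B}$, with
\begin{equation*}
\norm{F}^2=\pi^{-n}\int |F(x)|^2e^{-|x|^2}\de x .
\end{equation*}
Every $F\in\hh$ satisfies $|F(x)|^2\leq\norm{F}^2e^{|x|^2}$. We also regard $\C^n$ as a real Euclidean space, with scalar product $x\cdot y$. Gradients refer to this structure. We write $|E|$ for the Lebesgue outer measure of a set $E$, and $B(x,r)$ for the closed ball. The letters $c,C$ denote positive constants which may change from line to line.

If $F$ is entire and $P$ is a real polynomial of degree at most two, then
\begin{equation}\label{eq:submean}
|F(x)|^2e^{-P(x)}\leq C\int_{B(x,1)}|F(y)|^2e^{-P(y)}\de y ,
\end{equation}
where $C$ depends only on the dimension and on the quadratic part of $P$. Indeed, replacing $P$ by its tangent affine function at $x$ changes the integrand by a bounded factor and turns it into the squared modulus of an entire function.

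A vector has Schmidt rank at most $k$ if it has the form $\sum_{i=1}^k f_i(z)g_i(w)$ with $f_i\in\hh_A$ and $g_i\in\hh_B$.

\begin{definition}\label{def:schmidt}
Let $\sss_k$ be the closed convex hull, in the trace norm, of the pure states of Schmidt rank at most $k$. The \emph{Schmidt number} of a state $\tau$ is the least $k$ such that $\tau\in\sss_k$, and it is infinite if there is no such $k$. We put
\begin{equation*}
\eps_k(\tau)=\inf\{\norm{\tau-\sigma}_1 \mid \sigma\in\sss_k\}.
\end{equation*}
\end{definition}

For a state $\tau=\sum_i\proj{F_i}$ let $\qq_\tau(x)=\sum_i|F_i(x)|^2$. This does not depend on the decomposition, because $e^{-|x|^2}\qq_\tau(x)$ is the Husimi function of $\tau$.

We recall some standard facts about Gaussian states; see \cite{Folland89,Holevo12}. Displacements are product unitaries, so we always assume that the mean is zero. Covariance matrices are normalized so that the vacuum has covariance $I/2$. Identify $x\in\C^n$ with the phase space point $\xi=(q,p)$ by $x=(q-ip)/\sqrt2$. The Gaussian state with covariance $\gamma$ has
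\begin{equation*}
\qq(x)={\rm const}\cdot e^{H_\gamma(x)},\qquad H_\gamma(x)=|x|^2-\tfrac12\,\xi^T(\gamma+I/2)^{-1}\xi .
\end{equation*}
Thus $H_\gamma(x)<|x|^2$ for $x\neq0$, and $\gamma'\leq\gamma$ if and only if $H_{\gamma'}\leq H_\gamma$. The pure Gaussian states are given by the vectors $\exp(x^TSx/2)$, with $S$ complex symmetric and $\norm{S}<1$. For them $H_\gamma(x)=\re x^TSx$.

Up to local Gaussian unitaries, a pure Gaussian state is a product of vacua and of two-mode squeezed vectors
\begin{equation}\label{eq:tmsv}
(1-t_j^2)^{1/2}\sum_{l\geq0}t_j^{\,l}\,|l\rangle\otimes|l\rangle,\qquad 0<t_j<1 ;
\end{equation}
see \cite{BR03}. We call these factors its \emph{entangled pairs}. Their number is half the rank of the off-diagonal block $\gamma_{AB}$ of the covariance matrix.

\begin{definition}\label{def:m}
For a Gaussian state $\rho$ with covariance $\gamma$, let
\begin{equation*}
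m(\rho)=\min\left\{\tfrac12\rank\gamma'_{AB}\mid \gamma'\leq\gamma,\ \gamma' \text{ is the covariance of a pure Gaussian state}\right\}.
\end{equation*}
\end{definition}

The set is not empty by Williamson's theorem, and $m(\rho)\leq\min(n_A,n_B)$.

For a real quadratic form $U$ on $\C^n$, let $\rk U$ be the rank of the real bilinear form
\begin{equation*}
(z,w)\mapsto U(z,w)-U(z,0)-U(0,w).
\end{equation*}
The off-diagonal blocks of a positive definite matrix and of its inverse have the same rank. Hence $\rk H_\gamma=\rank\gamma_{AB}$, and
\begin{equation}\label{eq:m}
m(\rho)=\min\{\rank_{\C} S_{AB}\mid S=S^T,\ \re x^TSx\leq H_\gamma(x)\ \ \forall x\}.
\end{equation}
Here $\norm{S}<1$ follows from the constraint. Given a real quadratic form $H$, we denote by $\kk(H)$ the set of real quadratic forms $U$ such that
\begin{equation*}
U(x)\leq H(x),\qquad U(x)+U(ix)\geq0\qquad\forall x\in\C^n .
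\end{equation*}
The second condition says that $U$ is plurisubharmonic. The set $\kk(H)$ is convex and compact, since its elements satisfy $-H(ix)\leq U(x)\leq H(x)$.

\begin{proposition}\label{prop:rank}
Let $\rho$ be a Gaussian state with covariance $\gamma$. There is $\eta>0$ such that the form $H(x)=H_\gamma(x)+3\eta|x|^2$ satisfies $H(x)\leq|x|^2$ and
\begin{equation*}
\rk U\geq 2m(\rho)\qquad\forall U\in\kk(H).
\end{equation*}
\end{proposition}

\begin{proof}
It is enough to prove the rank bound on $\kk(H_\gamma)$. Indeed, if it failed for a sequence $\eta\to0$, a limit of the offending forms would violate it in $\kk(H_\gamma)$.

Let $U\in\kk(H_\gamma)$ and $r=\rk U$. Separating the parts of $U$ which are even and odd under $x\mapsto ix$, we can write
\begin{equation*}
U(x)=|Px|^2+\re x^TSx,\qquad Px=P_Az+P_Bw ,
\end{equation*}
with $P$ complex linear and $S$ symmetric. The bilinear form of $U$ is then
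\begin{equation*}
2\re z^T\big(S_{AB}w+P_A^T\,\overline{P_Bw}\big).
\end{equation*}
So the real subspace $K=\{w\mid S_{AB}w+P_A^T\,\overline{P_Bw}=0\}$ has dimension $2n_B-r$.

Let $L=\ker S_{AB}\cap\ker P_B=K\cap\ker P_B$, and let $l$ be its complex dimension. The alternating form $\im\langle P_Bw,P_Bw'\rangle$ on $K$ has $L$ in its radical. Hence it has an isotropic subspace $K_0\supseteq L$ with
\begin{equation*}
\dim_\R K_0\geq 2l+\tfrac12(2n_B-r-2l)=n_B+l-r/2 .
\end{equation*}
If $w$ and $iw$ both lie in $K_0$, then $P_Bw=0$. Thus $K_0\cap iK_0=L$, and $K_0+iK_0$ has complex dimension at least $n_B-r/2$.

The scalar product is real on $P_BK_0$. Choose an orthonormal basis $\{e_j\}$ of this real space and put $V=\sum_j\bar e_j\bar e_j^{\,T}$. Then $V$ is a symmetric contraction, and $Vy=\bar y$ for $y\in P_BK_0$. The matrix $S'=S+P^TVP$ satisfies
\begin{equation*}
\re x^TS'x\leq U(x)\leq H_\gamma(x).
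\end{equation*}
Its block $S'_{AB}=S_{AB}+P_A^TVP_B$ vanishes on $K_0$, hence on $K_0+iK_0$. By \eqref{eq:m} we get $m(\rho)\leq r/2$.
\end{proof}

\section{General lower bound}\label{sec:general}

The main theorem of this section bounds from below the distance of a rapidly decaying vector from the vectors of low Schmidt rank. Its proof needs a counting lemma for Lipschitz maps. The ingredients of the lemma are familiar from quantitative differentiation: the square function estimate of Dorronsoro \cite{Dorronsoro85}, and the stopping time arguments of Jones \cite{Jones88} and of David and Semmes \cite{DS91}. We give a complete proof of the form that we use. A \emph{unit cube} is a half-open cube of the integer lattice.

\begin{lemma}\label{lem:count}
Let $\kk$ be a compact convex set of real $q\times p$ matrices, all of rank at least $s\geq1$, and let $\delta>0$. There is $c>0$ with the following property. Suppose that $f:\R^p\to\R^q$ is Lipschitz and $Df\in\kk$ almost everywhere. Let $R=2^J$ with $J\geq0$ an integer, and let $E$ be a measurable subset of a cube of side $R$, with $|E|\geq\delta R^p$. Then $f(E)$ meets at least $cR^s$ unit cubes.
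\end{lemma}

\begin{proof}
We may assume that the cube is $Q_0=[0,R)^p$. All constants depend only on $\kk$ and $\delta$. Let $\kappa>0$ be a lower bound for the $s$-th singular value on $\kk$, and put $\theta=\kappa/400$. Fix a finite $\theta/3$-net $\mathcal T\subset\kk$ for the operator norm.

Say that $f$ is \emph{$T$-flat} at $(x,i)$ if
\begin{equation*}
|f(y)-f(x)-T(y-x)|\leq\theta\,2^i\qquad\forall y\in B(x,2^i).
\end{equation*}
Call $x$ \emph{$(K,j)$-regular} if $\{0,\dots,j\}$ can be partitioned into at most $K$ intervals, each of which either is a singleton or admits one $T\in\mathcal T$ such that $f$ is $T$-flat at $(x,i)$ for all $i$ in the interval.

\smallskip
(A) We show that, for a suitable constant $K$, the points of $Q_0$ which are not $(K,J)$-regular have measure at most $\delta R^p/2$.

For a dyadic cube $Q\subseteq Q_0$ of side $\ell\geq1$, let $T_Q$ be the mean of $Df$ over $Q$. By convexity $T_Q\in\kk$. Call $Q$ \emph{good} if
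\begin{equation*}
|f(y)-f(x)-T_Q(y-x)|\leq\theta\ell/3\qquad\forall x,y\in3Q ,
\end{equation*}
and \emph{bad} otherwise. Let $\varphi_r$ be a smooth mollifier supported in $B(0,r)$. For a large constant $L$ put
\begin{equation*}
G_\ell=(\varphi_{\ell/L}-\varphi_{L\ell})*Df .
\end{equation*}
Suppose that $\norm{G_\ell}\leq1/L$ on $3Q$. Since $\varphi_{L\ell}*Df$ varies by at most $C/L$ on $3Q$, the derivative of $\varphi_{\ell/L}*f$ is then within $C/L$ of a constant matrix $T$ on $3Q$. Moreover $|f-\varphi_{\ell/L}*f|\leq C\ell/L$. So $f$ is within $C\ell/L$ of an affine map with derivative $T$ on $3Q$, and the divergence theorem gives $\norm{T_Q-T}\leq C/L$. These constants do not depend on $L$, so we can fix $L$ such that $Q$ must be good.

The function $G_\ell$ is Lipschitz with constant $CL/\ell$. Hence every bad cube satisfies $\int_{3Q}\norm{G_\ell}^2\geq c|Q|$. On $3Q_0$ the functions $G_\ell$ with $\ell\leq R$ depend only on the restriction of $Df$ to a cube of side $CR$. The sum $\sum_{j}|\hat\varphi_1(2^j\omega/L)-\hat\varphi_1(2^jL\omega)|^2$ is bounded uniformly in $\omega$. Therefore Plancherel's theorem gives
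\begin{equation}\label{eq:carleson}
\sum_{Q\ {\rm bad}}|Q|\leq C\sum_{j=0}^J\int_{3Q_0}\norm{G_{2^j}}^2\leq CR^p .
\end{equation}

Let $Q_j(x)$ be the dyadic cube of side $2^j$ containing $x$. As $j$ decreases from $J$ to $0$, the matrices $T_{Q_j(x)}$ form a bounded martingale on $Q_0$ with normalized Lebesgue measure. Start a new interval of indices whenever the martingale has moved by more than $\theta/3$ since the start of the current interval. Martingale increments between successive stopping times are orthogonal, so the mean number of intervals is bounded by a constant. Now make a singleton of each $j$ for which $Q_j(x)$ is bad. By \eqref{eq:carleson} the mean number of intervals is still bounded. On each of the other intervals, $f$ is $T$-flat for a single $T\in\mathcal T$. The claim follows from Markov's inequality.

\smallskip
(B) We show by induction on $K$ that every set $S$ of $(K,j)$-regular points with $\diam S\leq2^j$ and $\diam f(S)\leq\sqrt q$ satisfies
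\begin{equation}\label{eq:fibre}
|S|\leq C_K\,2^{j(p-s)} .
\end{equation}
For $K=0$ the set is empty, and for $j=0$ the bound is trivial. For $x\in S$, let $\{i(x),\dots,j\}$ be the top interval of its partition. Then $x$ is $(K-1,j')$-regular whenever $0\leq j'<i(x)$. The points with $i(x)=j$ are handled by covering them with boundedly many sets of diameter $2^{j-1}$. Since $\mathcal T$ is finite, we may therefore assume that the same matrix $T$ serves for the top intervals of all points of $S$.

For $x\in S$ put
\begin{equation*}
r(x)=\inf_{y\in S}\big(|x-y|+2^{i(y)}\big).
\end{equation*}
This function is $1$-Lipschitz, and $1\leq r(x)\leq2^{i(x)}\leq 2^j$. By the Vitali covering lemma there are points $x_l\in S$ such that, with $r_l=r(x_l)$, the balls $B(x_l,r_l/10)$ are disjoint and the balls $B(x_l,r_l/2)$ cover $S$.

Every $x\in S\cap B(x_l,r_l/2)$ has $2^{i(x)}\geq r(x)\geq r_l/2$. If $r_l\geq4$, choose $j'$ with $r_l/8<2^{j'}\leq r_l/4$, and cover the ball with boundedly many sets of diameter $2^{j'}$. The induction hypothesis gives $|S\cap B(x_l,r_l/2)|\leq Cr_l^{p-s}$. For $r_l<4$ this bound is trivial. It remains to prove that
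\begin{equation}\label{eq:packing}
\sum\nolimits_l r_l^{p-s}\leq C\,2^{j(p-s)} .
\end{equation}

By the singular value decomposition, there is an orthogonal projection $\Pi$ of rank $p-s$ such that $|Tv|\geq\kappa|v-\Pi v|$ for all $v$. Let $l\neq l'$, $v=x_l-x_{l'}$ and $d=|v|$, so that $d\geq(r_l+r_{l'})/10$. Choose $y\in S$ with
\begin{equation*}
|x_l-y|+2^{i(y)}\leq2r_l\leq20d ,
\end{equation*}
and put $i=\min(j,\lceil\log_2 (21d)\rceil)$. Then $i(y)\leq i\leq j$ and $2^i\leq42d$. Both $x_l$ and $x_{l'}$ lie in $B(y,2^i)$. Flatness at $(y,i)$ gives
\begin{equation*}
\kappa|v-\Pi v|\leq|Tv|\leq\sqrt q+84\,\theta d\leq\sqrt q+\kappa d/4 .
\end{equation*}
If $d\geq4\sqrt q/\kappa$, it follows that $|\Pi v|\geq d/2\geq(r_l+r_{l'})/20$. For a given $l$, only boundedly many $l'$ have $d<4\sqrt q/\kappa$, because the disjoint balls have radii at least $1/10$. So in the range of $\Pi$ the balls with centres $\Pi x_l$ and radii $r_l/40$ have bounded overlap. They lie in a ball of radius $2^{j+1}$, which proves \eqref{eq:packing}.

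\smallskip
(C) By (A), the $(K,J)$-regular points of $E$ have measure at least $\delta R^p/2$. Cover $Q_0$ with boundedly many sets of diameter $R$. By \eqref{eq:fibre}, the regular points which $f$ sends into a given unit cube have measure at most $CR^{p-s}$. The lemma follows.
\end{proof}

\begin{theorem}\label{thm:vector}
Let $m\geq1$, and let $H$ be a real quadratic form on $\C^n$ such that $H(x)\leq|x|^2$ and $\rk U\geq2m$ for all $U\in\kk(H)$. For all $\eta,\Lambda>0$ there is $C$ with the following property. If $F\in\hh$ is a unit vector with
\begin{equation}\label{eq:decay}
|F(x)|^2\leq\Lambda\, e^{H(x)-\eta|x|^2}\qquad\forall x\in\C^n ,
\end{equation}
and if $F'\in\hh$ has Schmidt rank at most $k$, where $k\geq1$, then
\begin{equation*}
\norm{F-F'}\geq e^{-Ck^{1/m}} .
\end{equation*}
\end{theorem}

\begin{proof}
All constants depend only on $H$, $\eta$ and $\Lambda$. Put $u=\log|F|^2$, which is plurisubharmonic. We have $\norm{F}=1$ and $|F(x)|^2e^{-|x|^2}\leq\Lambda e^{-\eta|x|^2}$. So there is a point $x_0$ with $|x_0|\leq C$ and $u(x_0)\geq-C$. The function $h=H-u$ is lower semicontinuous, and
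\begin{equation}\label{eq:h}
h(x)\geq\eta|x|^2-\log\Lambda,\qquad h(x_0)\leq C .
\end{equation}
The proof has five steps. The first two adapt standard arguments on convex envelopes and contact sets; compare \cite{ALL97,CC95}.

\smallskip
(A) We replace $u$ by a regular envelope of its translates. Let
\begin{equation*}
g(x)=\inf\sum\nolimits_i\lambda_i\,h(x+y_i),
\end{equation*}
where the infimum is over finite families with $\lambda_i>0$, $\sum_i\lambda_i=1$ and $\sum_i\lambda_iy_i=0$. This is the convex envelope of $h$. It is bounded below by \eqref{eq:h}, and it is finite because $h$ is finite on a dense set. So it is continuous. Put $\hat u=H-g$. Since $H$ is quadratic, $\sum_i\lambda_iH(x+y_i)=H(x)+\sum_i\lambda_iH(y_i)$. Therefore
\begin{equation*}
\hat u(x)=\sup\sum\nolimits_i\lambda_i\big(u(x+y_i)-H(y_i)\big).
\end{equation*}
Thus $\hat u$ is a continuous supremum of plurisubharmonic functions, and it is plurisubharmonic. For each direction $y$ we now have, in the sense of distributions,
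\begin{equation*}
\tfrac12\partial_y^2\hat u\leq H(y),\qquad \partial_y^2\hat u+\partial_{iy}^2\hat u\geq0 .
\end{equation*}
It follows that the second derivatives of $\hat u$ are bounded. So $\nabla\hat u$ and $\nabla g$ are $C$-Lipschitz, and for almost every $x$ the form $y\mapsto\frac12\partial_y^2\hat u(x)$ belongs to $\kk(H)$.

\smallskip
(B) We show that the envelope touches $u$ on a large set. For $R\geq1$ let
\begin{equation*}
E_R=\{x\mid g(x)=h(x),\ |\nabla g(x)|\leq R\}.
\end{equation*}
This set is closed. Each $x\in E_R$ minimizes $y\mapsto h(y)-v\cdot y$, where $v=\nabla g(x)$. Comparing with $x_0$ and using \eqref{eq:h}, we get
\begin{equation}\label{eq:bounds}
|x|\leq CR,\qquad u(x)\geq-CR^2\qquad\forall x\in E_R .
\end{equation}
Conversely, if $|v|\leq R$, then $h(y)-v\cdot y$ attains its minimum at some $x$. There $g(x)=h(x)$ and $\nabla g(x)=v$. So $\nabla g$ maps $E_R$ onto $B(0,R)$. Since $\nabla g$ is Lipschitz, $|E_R|\geq cR^{2n}$.

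For $x\in E_R$, the inequality $h(x+y)\geq g(x)+\nabla g(x)\cdot y$ reads
\begin{equation}\label{eq:contact}
u(x+y)\leq u(x)+\nabla\hat u(x)\cdot y+H(y)\qquad\forall y\in\C^n .
\end{equation}

\smallskip
(C) We select many contact points. For $x=(z,w)$ put
\begin{equation*}
a(x)=\nabla_z\hat u(x)-4z,\qquad f(x)=(z,a(x))\in\R^{2n_A}\times\R^{2n_A}.
\end{equation*}
The derivative $Df(x)$ is an affine function of the Hessian form $U\in\kk(H)$ of $\hat u$ at $x$. It is block triangular, and its rank is $2n_A+\rk U\geq2n_A+2m$. So $Df$ takes its values in a fixed compact convex set of matrices of rank at least $2n_A+2m$. By (B) and Lemma \ref{lem:count}, the set $f(E_R)$ meets at least $cR^{2n_A+2m}$ unit cubes.

On $E_R$ we have $|a(x)|\leq CR$, so the values $a(x)$ meet at most $CR^{2n_A}$ unit cubes. Hence there are a vector $a$ with $|a|\leq CR$ and points $x_l=(z_l,w_l)\in E_R$, $l=1,\dots,N$, such that
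\begin{equation}\label{eq:points}
N\geq cR^{2m},\qquad |a(x_l)-a|\leq C ,
\end{equation}
and the $z_l$ lie in distinct unit cubes.

\smallskip
(D) We show that the sections $G_l(z)=F(z,w_l)$ are localized at the points $z_l$, all with respect to the same weight. Let
\begin{equation*}
\de\nu(z)=e^{-2|z|^2-a\cdot z}\de z,\qquad p_l(z)=|G_l(z)|^2e^{-2|z|^2-a\cdot z}.
\end{equation*}
Apply \eqref{eq:contact} with $y=(\zeta,0)$, and use $H(y)\leq|\zeta|^2$. This gives
\begin{equation*}
p_l(z_l+\zeta)\leq p_l(z_l)\exp\big((a(x_l)-a)\cdot\zeta-|\zeta|^2\big).
\end{equation*}
By \eqref{eq:points} we get $\norm{G_l}^2_{L^2(\nu)}\leq Cp_l(z_l)$. On the other hand, \eqref{eq:submean} gives $p_l(z_l)\leq C\int_{B(z_l,1)}|G_l|^2\de\nu$. Together with \eqref{eq:bounds}, this yields
\begin{equation}\label{eq:local}
\int_{B(z_l,1)}|G_l|^2\de\nu\geq c_1\norm{G_l}^2_{L^2(\nu)},\qquad \norm{G_l}^2_{L^2(\nu)}\geq e^{-CR^2},
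\end{equation}
with a constant $c_1>0$.

\smallskip
(E) Finally we count dimensions. The sections $G'_l(z)=F'(z,w_l)$ lie in a subspace $\mathcal V\subset L^2(\nu)$ of dimension at most $k$. The pointwise bound for elements of $\hh$ gives
\begin{equation*}
\norm{G_l-G_l'}^2_{L^2(\nu)}\leq\norm{F-F'}^2e^{|w_l|^2}\int e^{-|z|^2-a\cdot z}\de z\leq\norm{F-F'}^2e^{CR^2}.
\end{equation*}
Suppose that $\norm{F-F'}\leq e^{-C_2R^2}$, where $C_2$ is a sufficiently large constant. Then by \eqref{eq:local} each $G'_l$ is nonzero and has at least a fraction $c_1/4$ of its squared norm in $B(z_l,1)$.

Let $\{e_i\}$ be an orthonormal basis of $\mathcal V$. By the Cauchy--Schwarz inequality, $\sum_i|e_i(z)|^2\geq|G(z)|^2$ for every unit vector $G\in\mathcal V$. The balls $B(z_l,1)$ have bounded overlap, so
\begin{equation*}
k\geq\int\sum\nolimits_i|e_i|^2\de\nu\geq c\sum_{l=1}^N\int_{B(z_l,1)}\sum\nolimits_i|e_i|^2\de\nu\geq c_3R^{2m}.
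\end{equation*}
This is false for $R=\max\{1,(2k/c_3)^{1/(2m)}\}$. For that value of $R$ we must therefore have $\norm{F-F'}>e^{-C_2R^2}$, which proves the theorem.
\end{proof}

\section{The case of a Gaussian state}\label{sec:states}

We first transfer Theorem \ref{thm:vector} from vectors to mixed states. The state $\tau$ below need not be Gaussian.

\begin{proposition}\label{prop:mixed}
Let $\rho$ be a Gaussian state with covariance $\gamma$ and $m=m(\rho)\geq1$. Let $\eta$ be as in Proposition \ref{prop:rank}. If a state $\tau$ satisfies
\begin{equation}\label{eq:husimi}
\qq_\tau(x)\leq\Lambda\, e^{H_\gamma(x)+\eta|x|^2}\qquad\forall x\in\C^n ,
\end{equation}
then $\eps_k(\tau)\geq e^{-Ck^{1/m}}$ for all $k\geq1$, where $C$ depends only on $\rho$, $\eta$ and $\Lambda$.
\end{proposition}

\begin{proof}
By density it is enough to estimate $\norm{\tau-\sigma}_1$ when $\sigma=\sum_i\proj{F'_i}$ is a finite sum and each $F_i'$ has Schmidt rank at most $k$. Extend the family by zeros to a sequence. The operator $\ell^2\to\hh$ with columns $F_i'$ has finite rank, so its polar decomposition can be written as $\sigma^{1/2}V$ with $V$ unitary. Thus $F'_i=\sigma^{1/2}v_i$ for an orthonormal basis $\{v_i\}$ of $\hh$.

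Put $F_i=\tau^{1/2}v_i$. Then $\tau=\sum_i\proj{F_i}$, and the Powers--St{\o}rmer inequality \cite{PS70} gives
\begin{equation}\label{eq:PS}
\sum\nolimits_i\norm{F_i-F_i'}^2=\big\|\tau^{1/2}-\sigma^{1/2}\big\|_2^2\leq\norm{\tau-\sigma}_1 .
\end{equation}
Let
\begin{equation*}
b_i=\int|F_i(x)|^2e^{-H_\gamma(x)-2\eta|x|^2}\de x .
\end{equation*}
By \eqref{eq:husimi} we have $\sum_ib_i\leq b:=\Lambda(\pi/\eta)^n$. Let $I$ be the set of indices with $F_i\neq0$ and $b_i\leq2b\norm{F_i}^2$. Then $\sum_{i\in I}\norm{F_i}^2\geq1/2$.

For $i\in I$, inequality \eqref{eq:submean} shows that $F_i/\norm{F_i}$ satisfies \eqref{eq:decay}, with $H=H_\gamma+3\eta|x|^2$ and with a constant independent of $i$. By Proposition \ref{prop:rank} and Theorem \ref{thm:vector},
\begin{equation*}
\norm{F_i-F_i'}\geq\norm{F_i}\,e^{-Ck^{1/m}}\qquad\forall i\in I .
\end{equation*}
Inserting this in \eqref{eq:PS} proves the claim.
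\end{proof}

The matching upper bound comes from truncating a seed. Let $F$ be a pure Gaussian unit vector with $m\geq1$ entangled pairs. In each factor \eqref{eq:tmsv} keep the terms with $l<L=\lfloor k^{1/m}\rfloor$, and normalize. The discarded part has squared norm at most $mt^{2L}$, where $t=\max_jt_j$. We obtain a unit vector $F^{(k)}$ of Schmidt rank at most $k$, with
\begin{equation}\label{eq:trunc}
\big\|F-F^{(k)}\big\|\leq\sqrt{2m}\;t^{\lfloor k^{1/m}\rfloor}.
\end{equation}

\begin{theorem}\label{thm:states}
Let $\rho$ be a Gaussian state and $m=m(\rho)$. If $m=0$, then $\rho$ is separable. If $m\geq1$, there are constants $c,C>0$ such that
\begin{equation*}
e^{-Ck^{1/m}}\leq\eps_k(\rho)\leq Ce^{-ck^{1/m}}\qquad\forall k\geq1 .
\end{equation*}
In particular, the Schmidt number of a Gaussian state is either one or infinite.
\end{theorem}

\begin{proof}
Let $\gamma'\leq\gamma$ attain the minimum in Definition \ref{def:m}, and let $F$ be the Gaussian unit vector with covariance $\gamma'$. As in \cite{WW01,WGKWC04}, comparison of characteristic functions gives
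\begin{equation}\label{eq:twirl}
\rho=\int W(\xi)\proj{F}W(\xi)^*\de\mu(\xi).
\end{equation}
Here $W(\xi)$ is the displacement by $\xi$, and $\mu$ is the centred Gaussian measure with covariance $\gamma-\gamma'$. The displacements preserve the Schmidt rank. So $\rho$ is separable if $m=0$.

If $m\geq1$, replacing $F$ by $F^{(k)}$ in \eqref{eq:twirl} gives an element of $\sss_k$ within distance $2\|F-F^{(k)}\|$ of $\rho$. The upper bound now follows from \eqref{eq:trunc}. The lower bound is Proposition \ref{prop:mixed} with $\tau=\rho$.
\end{proof}

The theorem covers the entangled Gaussian states with positive partial transpose found in \cite{WW01}. They too have infinite Schmidt number.

From a maximally entangled state of Schmidt rank $k$, local operations and classical communication produce only states in $\sss_k$. Conversely, they produce every finite mixture of vectors of Schmidt rank at most $k$, by teleportation. So Theorem \ref{thm:states} determines the one-shot entanglement cost up to an additive constant.

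\begin{corollary}\label{cor:cost}
Let $\rho$ be an entangled Gaussian state. No finite number of ebits suffices to prepare $\rho$ exactly by local operations and classical communication. The least number needed to prepare it within trace distance $\eps$ is
\begin{equation*}
m(\rho)\log_2\log(1/\eps)+O(1)\qquad\text{as }\eps\to0 .
\end{equation*}
\end{corollary}

Thus, as $\eps\to0$, non-Gaussian decompositions save at most a bounded number of ebits over the truncation of a Gaussian one. The next corollary extends the rigidity theorem of \cite{SvL26} from separability to every finite Schmidt number.

\begin{corollary}\label{cor:dom}
Let $\rho$ be an entangled Gaussian state, and let $P$ be a polynomial in the creation and annihilation operators of all the modes. Every state $\tau\leq P\rho P^*$ has infinite Schmidt number. In particular, this holds for every state dominated by a multiple of $\rho$.
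\end{corollary}

\begin{proof}
The Bargmann kernel of $\rho$ is a Gaussian function, and $P$ acts as a differential operator with polynomial coefficients. So $\qq_\tau$ is bounded by a polynomial times $e^{H_\gamma}$. Hence \eqref{eq:husimi} holds for some $\Lambda$.
\end{proof}

\section{Gaussian channels and covariant instruments}\label{sec:channels}

We now let $A$ be the input and $B$ the output of a channel. On either system let $\mathsf X$ be the vector of quadratures, with $[\mathsf X_j,\mathsf X_l]=i\Omega_{jl}$. Put $D(\zeta)=e^{i\zeta\cdot\mathsf X}$, so that
\begin{equation}\label{eq:weyl}
W(\xi)^*D(\zeta)W(\xi)=e^{i\zeta\cdot\xi}D(\zeta).
\end{equation}
Up to a displacement of the output, a Gaussian channel $\Phi$ is defined by
\begin{equation*}
\Phi^*(D(\zeta))=e^{-\zeta^TY\zeta/2}D(M^T\zeta).
\end{equation*}
Here $M$ and $Y$ are real matrices, $Y$ is symmetric, and $Y+i\Delta/2\geq0$, where $\Delta=\Omega_B-M\Omega_AM^T$; see \cite{Holevo12}.

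\begin{definition}
A channel $\Psi$ is \emph{$k$-partially entanglement breaking} if $({\rm id}\otimes\Psi)(\tau)$ has Schmidt number at most $k$ for every bipartite state $\tau$. We denote by $\delta_k(\Phi)$ the infimum of the diamond norm $\norm{\Phi-\Psi}_\diamond$ over all such $\Psi$.
\end{definition}

For $k=1$ these are the entanglement breaking channels. Every channel which can be realized with a $k$-dimensional quantum memory and unlimited classical storage is $k$-partially entanglement breaking.

Let $\de\lambda(\xi)=(2\pi)^{-n_A}\de\xi$ on $\R^{2n_A}$. The Weyl representation is square integrable. Its orthogonality relation states that, in the weak sense,
\begin{equation}\label{eq:orth}
\int W(\xi)TW(\xi)^*\de\lambda(\xi)=(\tr T)\,I
\end{equation}
for every trace class operator $T$ on $\hh_A$. For a Hilbert--Schmidt operator $\Gamma:\hh_A\to\hh_B$ put $\Gamma_\xi=W(M\xi)\Gamma W(\xi)^*$, and define
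\begin{equation*}
\mathcal I^\Gamma_X(T)=\int_X\Gamma_\xi T\Gamma_\xi^*\de\lambda(\xi),\qquad \Phi_\Gamma=\mathcal I^\Gamma_{\R^{2n_A}} .
\end{equation*}
When $A=B$ and $M=I$, these are the covariant instruments of \cite[Sec.~5]{CHT09}. Physically, $\Phi_\Gamma$ is teleportation \cite{BK98} with gain $M$ and resource state $\Gamma$. Simulations of this kind were studied for one-mode channels in \cite{LMGA17}.

\begin{lemma}\label{lem:instr}
Let $\norm{\Gamma}_2=\norm{\Gamma'}_2=1$. Then $\Phi_\Gamma$ is a channel, and it is $k$-partially entanglement breaking if $\rank\Gamma\leq k$. Moreover
\begin{equation}\label{eq:lip}
\norm{\Phi_\Gamma-\Phi_{\Gamma'}}_\diamond\leq2\norm{\Gamma-\Gamma'}_2 ,
\end{equation}
and
\begin{equation}\label{eq:char}
\Phi_\Gamma^*(D(\zeta))=\tr\big[\Gamma^*D(\zeta)\Gamma D(M^T\zeta)^*\big]\,D(M^T\zeta).
\end{equation}
\end{lemma}

\begin{proof}
Define $J_\Gamma:\hh_A\to L^2(\lambda;\hh_B)$ by $(J_\Gamma\psi)(\xi)=\Gamma_\xi\psi$. This operator depends linearly on $\Gamma$, and \eqref{eq:orth} gives $J_\Gamma^*J_\Gamma=\norm{\Gamma}_2^2\,I$ for every Hilbert--Schmidt $\Gamma$. So for a normalized seed $J_\Gamma$ is an isometric dilation of $\Phi_\Gamma$. Also $\norm{J_\Gamma-J_{\Gamma'}}=\norm{\Gamma-\Gamma'}_2$, which implies \eqref{eq:lip}. The operators $\Gamma_\xi$ have the same rank as $\Gamma$, and this bounds the Schmidt number of every output.

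Finally, put $T=\Gamma^*D(\zeta)\Gamma D(M^T\zeta)^*$. By \eqref{eq:weyl},
\begin{equation*}
\Gamma_\xi^*D(\zeta)\Gamma_\xi=W(\xi)TW(\xi)^*D(M^T\zeta).
\end{equation*}
Integrating and using \eqref{eq:orth}, we get \eqref{eq:char}.
\end{proof}

Fix a product $\psi_0$ of $n_A$ vectors of the form \eqref{eq:tmsv}, shared between a reference system and $A$. Put $\rho_\Phi=({\rm id}\otimes\Phi)(\proj{\psi_0})$. This is a Gaussian state.

\begin{theorem}\label{thm:channels}
Let $\Phi$ be a Gaussian channel which is not entanglement breaking. Put $m=m(\rho_\Phi)$ and $n_0=\min(n_A,n_B)$. Then $1\leq m\leq n_0$, and
\begin{equation*}
\delta_k(\Phi)\geq e^{-Ck^{1/m}}\qquad\forall k\geq1 .
\end{equation*}
In particular, $\Phi$ is not $k$-partially entanglement breaking for any $k$. If $Y$ is positive definite, then also
\begin{equation*}
\delta_k(\Phi)\leq Ce^{-ck^{1/n_0}}\qquad\forall k\geq1 .
\end{equation*}
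\end{theorem}

\begin{proof}
The vectors $(G\otimes I)\psi_0$ with $G$ bounded are dense, and their outputs are $(G\otimes I)\rho_\Phi(G\otimes I)^*$. If $\rho_\Phi$ were separable, every output would therefore be separable. Hence $m\geq1$. Since $\delta_k(\Phi)\geq\eps_k(\rho_\Phi)$, the lower bound follows from Theorem \ref{thm:states}.

Now suppose that $Y$ is positive definite. Regard the Hilbert--Schmidt operators $\hh_A\to\hh_B$ as the vectors of a system of $n_A+n_B$ modes. The quadratures of $B$ act on the left and those of $A$ on the right, and Schmidt rank is operator rank. The trace in \eqref{eq:char} is the characteristic function, in the vector $\Gamma$, of the observables
\begin{equation*}
\mathsf N\Gamma=\mathsf X_B\Gamma-\Gamma\, M\mathsf X_A .
\end{equation*}
These $2n_B$ linear combinations of quadratures are linearly independent, and their commutator matrix is $i\Delta$.

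We claim that there is a Gaussian state in which $\mathsf N$ has covariance $Y$. Split the real span of the $\mathsf N_j$ as $Z_0\oplus Z_1$, where $Z_0$ is the radical of $\Delta$ and $Z_1$ is its orthogonal complement with respect to $Y$. Then $\Delta$ is nondegenerate on $Z_1$. In suitable canonical coordinates of the whole system, $Z_1$ is spanned by the quadratures of some modes, and $Z_0$ by the positions of further modes. The restriction of $Y$ to $Z_1$ is a valid covariance matrix, because $Y+i\Delta/2\geq0$. Its restriction to $Z_0$ is positive definite, so it is the position covariance of a squeezed vacuum. The product of these two states, with the vacuum on the remaining modes, proves the claim.

By Williamson's theorem, the covariance of this state dominates that of a pure Gaussian unit vector $\Gamma$. In this vector $\mathsf N$ has a covariance $Y'\leq Y$. By \eqref{eq:char} we have $\Phi=\mathcal N\circ\Phi_\Gamma$, where $\mathcal N$ is the random displacement with covariance $Y-Y'$. The vector $\Gamma$ has at most $n_0$ entangled pairs. It has at least one, since $\Phi$ is not entanglement breaking.

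Let $\Gamma^{(k)}$ be its truncation. By Lemma \ref{lem:instr}, the channel $\mathcal N\circ\Phi_{\Gamma^{(k)}}$ is $k$-partially entanglement breaking. The upper bound now follows from \eqref{eq:lip} and \eqref{eq:trunc}.
\end{proof}

The lower bound uses only the input $\psi_0$, so it also holds for every energy constraint which admits this input. The assumption on $Y$ cannot simply be dropped from the upper bound, since $\delta_k=2$ for the identity channel. The two exponents in Theorem \ref{thm:channels} may differ when $n_0>1$. For one mode they agree.

\begin{corollary}
Let $\Phi$ be a one-mode Gaussian channel with positive definite $Y$, for example a thermal attenuator, an amplifier or an additive noise channel other than the identity. Either $\Phi$ is entanglement breaking, or
\begin{equation*}
e^{-Ck}\leq\delta_k(\Phi)\leq Ce^{-ck}\qquad\forall k\geq1 .
\end{equation*}
In the second case, simulating $\Phi$ within error $\eps$, with unlimited classical storage, requires a quantum memory of dimension $\Theta(\log(1/\eps))$, and a covariant instrument attains this order.
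\end{corollary}

\begin{thebibliography}{99}

\bibitem{Adesso26}
G.~Adesso.
\newblock Optimality of Gaussian entanglement of formation.
\newblock arXiv:2608.01909, 2026.

\bibitem{ALL97}
O.~Alvarez, J.-M. Lasry, and P.-L. Lions.
\newblock Convex viscosity solutions and state constraints.
\newblock {\em J. Math. Pures Appl.}, 76:265--288, 1997.

\bibitem{BR03}
A.~Botero and B.~Reznik.
\newblock Modewise entanglement of Gaussian states.
\newblock {\em Phys. Rev. A}, 67:052311, 2003.

\bibitem{BK98}
S.L. Braunstein and H.J. Kimble.
\newblock Teleportation of continuous quantum variables.
\newblock {\em Phys. Rev. Lett.}, 80:869--872, 1998.

\bibitem{BD11}
F.~Buscemi and N.~Datta.
\newblock Entanglement cost in practical scenarios.
\newblock {\em Phys. Rev. Lett.}, 106:130503, 2011.

\bibitem{CC95}
L.A. Caffarelli and X.~Cabr\'e.
\newblock {\em Fully Nonlinear Elliptic Equations}.
\newblock American Mathematical Society, Providence, 1995.

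\bibitem{CHT09}
C.~Carmeli, T.~Heinosaari, and A.~Toigo.
\newblock Covariant quantum instruments.
\newblock {\em J. Funct. Anal.}, 257:3353--3374, 2009.

\bibitem{CK06}
D.~Chru\'sci\'nski and A.~Kossakowski.
\newblock On partially entanglement breaking channels.
\newblock {\em Open Syst. Inf. Dyn.}, 13:17--26, 2006.

\bibitem{DS91}
G.~David and S.~Semmes.
\newblock Singular integrals and rectifiable sets in $\R^n$.
\newblock {\em Ast\'erisque}, 193, 1991.

\bibitem{Dorronsoro85}
J.R. Dorronsoro.
\newblock A characterization of potential spaces.
\newblock {\em Proc. Amer. Math. Soc.}, 95:21--31, 1985.

\bibitem{Folland89}
G.B. Folland.
\newblock {\em Harmonic Analysis in Phase Space}.
\newblock Princeton University Press, Princeton, 1989.

\bibitem{GA26a}
Y.~Gao and G.~Adesso.
\newblock Entanglement cost and classical capacity of multimode Gaussian states and channels.
\newblock arXiv:2611.22915, 2026.

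\bibitem{GA26b}
Y.~Gao and G.~Adesso.
\newblock Gaussian is all you need: R\'enyi optimizers and optical channel simulation.
\newblock arXiv:2611.33955, 2026.

\bibitem{Holevo12}
A.S. Holevo.
\newblock {\em Quantum Systems, Channels, Information}.
\newblock De Gruyter, Berlin, 2012.

\bibitem{Jones88}
P.W. Jones.
\newblock Lipschitz and bi-Lipschitz functions.
\newblock {\em Rev. Mat. Iberoamericana}, 4:115--121, 1988.

\bibitem{LMGA17}
P.~Liuzzo-Scorpo, A.~Mari, V.~Giovannetti, and G.~Adesso.
\newblock Optimal continuous variable quantum teleportation with limited resources.
\newblock {\em Phys. Rev. Lett.}, 119:120503, 2017.

\bibitem{Namiki16}
R.~Namiki.
\newblock Schmidt-number benchmarks for continuous-variable quantum devices.
\newblock {\em Phys. Rev. A}, 93:052336, 2016.

\bibitem{PS70}
R.T. Powers and E.~St{\o}rmer.
\newblock Free states of the canonical anticommutation relations.
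\newblock {\em Comm. Math. Phys.}, 16:1--33, 1970.

\bibitem{SvL26}
E.~Shchukin and P.~van Loock.
\newblock Separability rigidity of Gaussian states under positive domination.
\newblock arXiv:2609.36336, 2026.

\bibitem{Shirokov13}
M.E. Shirokov.
\newblock Schmidt number and partially entanglement-breaking channels in infinite-dimensional quantum systems.
\newblock {\em Math. Notes}, 93:766--779, 2013.

\bibitem{TH00}
B.M. Terhal and P.~Horodecki.
\newblock Schmidt number for density matrices.
\newblock {\em Phys. Rev. A}, 61:040301, 2000.

\bibitem{WW01}
R.F. Werner and M.M. Wolf.
\newblock Bound entangled Gaussian states.
\newblock {\em Phys. Rev. Lett.}, 86:3658--3661, 2001.

\bibitem{WGKWC04}
M.M. Wolf, G.~Giedke, O.~Kr\"uger, R.F. Werner, and J.I. Cirac.
\newblock Gaussian entanglement of formation.
\newblock {\em Phys. Rev. A}, 69:052320, 2004.

\bibitem{Yang26}
Y.~Yang, Y.~Wang, C.~Du, S.~Zhang, Z.~Qin, R.~Li, W.~Li, H.~Zhang, and Z.~Xiao.
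\newblock Full inseparability and genuine multipartite entanglement coincide for finite-mode Gaussian states.
\newblock arXiv:2609.10984, 2026.

\end{thebibliography}

\end{document}
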